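# The deformed Atiyah–Hitchin bracket from one Wronskian identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vaninsky showed that the Weyl functions of the periodic Dirac operator satisfy a deformed Atiyah–Hitchin bracket. We prove this in half a page by using one Wronskian identity twice: once to find the gradient of the Weyl function, and once to integrate the bracket. We also give a short, rigorous proof of the converse, that this formula determines the Poisson bracket of the cubic nonlinear Schrödinger equation.

## 1. The theorems

Let $\mathcal M$ be the space of smooth complex functions $\psi$ of period $L=2l$. The gradient $\nabla A=(A_\psi,A_{\bar\psi})$ of a function $A$ on $\mathcal M$ is defined by
$$
\frac{d}{dt}A(\psi+tu)\Big|_{t=0}=\int (A_\psi u+A_{\bar\psi}\bar u)\,dz ,
$$
where $t$ is real and the integral is over a period. The bracket of the nonlinear Schrödinger equation is
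$$
\{A,B\}=2i\int (A_{\bar\psi}B_\psi-A_\psi B_{\bar\psi})\,dz. \tag{1}
$$

The associated Dirac system is
$$
f_1'=-\tfrac{i\lambda}{2}f_1+\bar\psi f_2,\qquad f_2'=\psi f_1+\tfrac{i\lambda}{2}f_2. \tag{2}
$$
A *Floquet solution* with multiplier $w$ is a nonzero solution with $f(z+L)=wf(z)$. The pairs $Q=(\lambda,w)$ that occur form the spectral curve $\Gamma$. The monodromy matrix has determinant $1$, so the multipliers above $\lambda$ are $w$ and $1/w$. The branch points and singular points of $\Gamma$ are exactly the points with $w^2=1$.

Fix $x\in\mathbb R$. Call $Q$ *admissible* if $w^2\ne1$ and $f_1(x)\ne0$. For such $Q$, the Weyl function and the deformation factor are
$$
\mathcal X(Q)=\mathcal X(x,Q)=\frac{f_2(x)}{f_1(x)},\qquad \Omega(Q)=\frac{w^2+1}{w^2-1}.
$$
Thus we exclude only the branch points, the singular points and the poles of $\mathcal X$.

At an admissible point, $w$ is a simple eigenvalue of the monodromy matrix. Hence $w$, and the solution $f$ normalized by $f_1(x)=1$, vary smoothly with $(\psi,\lambda)$. As in [V2], we regard $\mathcal X(Q)$ as a locally defined function of $\psi$ with $\lambda$ held fixed.

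**Theorem 1** ([V2, Theorem 3.1]). *For every $\psi\in\mathcal M$ and all admissible points $Q=(\lambda,w)$ and $P=(\mu,v)$,*
$$
\{\mathcal X(Q),\mathcal X(P)\}=-2\,\frac{(\mathcal X(Q)-\mathcal X(P))^2}{\lambda-\mu}\cdot\frac{\Omega(Q)+\Omega(P)}{2}. \tag{3}
$$
*When $\lambda=\mu$, the right side is understood as a limit.*

The converse [V2, Theorem 3.8] says that (3) implies the canonical relations for $\psi$ and $\bar\psi$, in the sense of generalized functions. To make this precise, we must say what a bracket is.

Let $E=C^\infty([x,x+L],\mathbb C^2)$, with the topology of uniform convergence of each derivative. This space contains the gradients of the smeared fields $\int\varphi\psi$ and $\int\varphi\bar\psi$ for smooth $\varphi$. By (7) below, it also contains the gradients of the Weyl functions. A *bracket at $\psi$* is an expression $\beta(\nabla A,\nabla B)$, where $\beta$ is a separately continuous bilinear form on $E$. We do not assume locality, reality, skew-symmetry or the Jacobi identity.

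**Theorem 2.** *Fix one base point $x$.*

*(a) The pair $(\Gamma,\mathcal X)$ determines $\psi$.*

*(b) Let $\psi\not\equiv0$. The only bracket at $\psi$ that satisfies (3) is (1). In particular, (3) implies*
$$
\{\psi(z),\psi(y)\}=\{\bar\psi(z),\bar\psi(y)\}=0,\qquad \{\bar\psi(z),\psi(y)\}=2i\,\delta(z-y)
$$
*as periodic distributions.*

At $\psi\equiv0$, the function $\mathcal X$ is infinite on a whole sheet. For a bracket that depends continuously on $\psi$, conclusion (b) extends to that point by continuity.

## 2. Earlier work and what is new

The undeformed bracket comes from Atiyah and Hitchin [AH]. Its coordinate-free form is due to Faybusovich and Gekhtman [FG].

The only earlier proof of Theorem 1 that I know is Vaninsky's [V2]. It varies the transition matrix and obtains six quadratic brackets between its entries. It then substitutes $\mathcal X=(w-M_{11})/M_{12}$ and eliminates the monodromy entries $M_{ij}$ in a five-step calculation.

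The closest alternative is his proof of the undeformed formula on a half-line [V1, Theorem 4.1]. That proof uses the limit-point theorem, followed by a five-step computation of the gradient as a limit over growing intervals [V1, Lemma 4.4]. To reach (3) from it, one would also have to sum over periods and continue to the spectral bands.

The derivation of the converse in [V2] is formal. It interchanges limits with the bracket. It also uses the relation $\mathcal X(x,Q)\sim e^{i\lambda(x-y)}\mathcal X(y,Q)$, which cannot hold literally, since $\mathcal X(x,Q)\sim i\psi(x)/\lambda$ on one sheet. Injectivity is obtained there, through [V1], from Marchenko's theorem. See [CG] for much more general uniqueness results.

The contributions of this note are as follows.

- **A direct proof of Theorem 1.** It treats all admissible points at once and works on a single period. It needs no brackets or variations of matrix entries, no formula for the derivative of $w$, no Weyl theory and no analytic continuation. The deformation factor arises from the boundary terms.
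- **A complete proof of the converse.** It needs (3) at only one base point, and it proves injectivity along the way. No inverse spectral theorem is used.

The tools are classical. Squared solutions as gradients, and Wronskians as primitives of brackets, are used throughout [PT, GK]. The primitive in Step 2 below is the one in [V1, Lemma 4.3]. Comparing two potentials through products of their solutions, and proving such products complete, goes back to Borg [B]. For a related completeness result for (2), see the appendix of [CI]. None of these results is assumed below.

## 3. Proof of Theorem 1

Let $f$ solve (2) for $(\psi,\lambda)$, and let $g$ solve it for $(\psi+u,\mu)$. Put $W=f_1g_2-f_2g_1$. On differentiating, the terms containing $\psi$ and $\bar\psi$ cancel, leaving
$$
W'=u f_1g_1-\bar u f_2g_2-\tfrac i2(\lambda-\mu)(f_1g_2+f_2g_1). \tag{4}
$$
Take $f$ and $g$ to be Floquet solutions with multipliers $w$ and $v$, normalized by $f(x)=(1,X)$ and $g(x)=(1,Y)$. Then $X$ and $Y$ are the corresponding Weyl functions, and
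$$
W(x)=Y-X,\qquad W(x+L)=wv\,(Y-X). \tag{5}
$$

**Step 1: vary the potential.** Take $\mu=\lambda$. Integrating (4) and using (5) gives
$$
(wv-1)(Y-X)=\int_x^{x+L}(u f_1g_1-\bar u f_2g_2)\,dz. \tag{6}
$$
Replace $u$ by $tu$, divide by $t$, and let $t\to0$ along the branch on which $g\to f$ and $v\to w$. We obtain
$$
\nabla\mathcal X(Q)=\frac{(f_1^2,\,-f_2^2)}{w^2-1}\qquad\text{on }[x,x+L]. \tag{7}
$$

**Step 2: vary the spectral parameter.** Take $u=0$, and let $f$ and $g$ belong to $Q$ and $P$, with $\lambda\neq\mu$. Multiplying (4) by $2W$ gives
$$
(W^2)'=-i(\lambda-\mu)(f_1^2g_2^2-f_2^2g_1^2).
$$
Hence, by (1), (7) and (5),
$$
\begin{aligned}
\{\mathcal X(Q),\mathcal X(P)\}
&=\frac{2i}{(w^2-1)(v^2-1)}\int_x^{x+L}(f_1^2g_2^2-f_2^2g_1^2)\,dz\\[2pt]
&=-2\,\frac{(X-Y)^2}{\lambda-\mu}\cdot\frac{w^2v^2-1}{(w^2-1)(v^2-1)}.
\end{aligned}
$$
The last fraction equals $\frac12\left(\frac{w^2+1}{w^2-1}+\frac{v^2+1}{v^2-1}\right)$, which proves (3). By (7), the bracket is continuous in $P$, so the case $\lambda=\mu$ follows by taking the limit. ∎

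**Remark (two base points).** The printed statement of [V2, Theorem 3.1] has $\mathcal X(y,P)$ as its second argument. The proof and the introduction there both take $y=x$, as we have done. Our computation also gives the formula for distinct base points.

Let $x\le y\le x+L$, with $Q$ admissible at $x$ and $P$ admissible at $y$. Normalize $f_1(x)=g_1(y)=1$. By (7) and periodicity, $\nabla\mathcal X(y,P)$ equals $(g_1^2,-g_2^2)/(v^2-1)$ on $(y,x+L)$, and $v^2$ times this expression on $(x,y)$. Integrating $(W^2)'$ over the two intervals gives
$$
\{\mathcal X(x,Q),\mathcal X(y,P)\}=-\frac{2}{\lambda-\mu}\left(\frac{W(y)^2}{w^2-1}+\frac{v^2\,W(x)^2}{v^2-1}\right).
$$
For $y=x$ this is (3).

## 4. Proof of Theorem 2

By translation we may take $x=0$. Write $\lambda=\xi-i\tau$ with $\xi,\tau$ real. For large $\tau$, the products in (6) and (7) are close to exponentials, so Plancherel's theorem will show that they are complete.

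**Lemma 3.** *Let $K=1+\|\psi\|_\infty+\|\psi'\|_\infty$. For $\tau>4K$, system (2) has a Floquet solution $f$, holomorphic in $\lambda$, with $f_1(0)=1$ and $|w|<1$. For each $j\ge0$ it satisfies*
$$
\partial_z^jf=(-i\lambda/2)^j\,e^{-i\lambda z/2}\,\big[(1,0)+O(|\lambda|^{-1})\big], \tag{8}
$$
*uniformly in this half-plane and in $z\in[0,L]$.*

*Proof.* Put $r=2K/|\lambda|<1/2$. On continuous $L$-periodic functions $R$ with $\|R\|_\infty\le r$, define
$$
(TR)(z)=-\int_0^\infty e^{-i\lambda s}\,(\psi-\bar\psi R^2)(z+s)\,ds.
$$
After one integration by parts, the term without $R$ is bounded by $K/|\lambda|=r/2$. The other term is bounded by $Kr^2/\tau\le r/8$, and its Lipschitz constant is at most $2Kr/\tau\le1/4$. Thus $T$ is a contraction of the ball.

Its fixed point $R$ is holomorphic in $\lambda$, being the uniform limit of the iterates $T^n0$. It satisfies $R'=i\lambda R+\psi-\bar\psi R^2$. Therefore
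$$
f(z)=(1,R(z))\,\exp\int_0^z\left(-\tfrac{i\lambda}{2}+\bar\psi R\right)ds
$$
is a Floquet solution of (2), with $|w|\le e^{(K-\tau)L/2}<1$. The bound $\|R\|_\infty\le r$ gives (8) for $j=0$.

Differentiating (2) $j$ times gives
$$
f^{(j+1)}=-\tfrac{i\lambda}{2}\big(f_1^{(j)},-f_2^{(j)}\big)+O\Big(\sum_{m\le j}|f^{(m)}|\Big),
$$
so (8) follows for all $j$ by induction. ∎

**Lemma 4.** *Let $h\in L^2([0,L],\mathbb C^n)$. Suppose there is a constant $C$ such that, for all large $\tau$ and all real $\xi$,*
$$
\left|\int_0^L e^{-i\lambda z}h\,dz\right|\le\frac{C}{|\lambda|}\left(\int_0^L e^{-\tau z}|h|\,dz+e^{-\tau L}\right). \tag{9}
$$
*Then $h=0$.*

*Proof.* Put $N=\|e^{-\tau z}h\|_{L^2}$ and take the $L^2(d\xi)$ norm of (9). Plancherel's theorem, the Cauchy–Schwarz inequality and $\int|\lambda|^{-2}d\xi=\pi/\tau$ give
$$
N\le C'\tau^{-1/2}(N+e^{-\tau L}),
$$
with $C'$ independent of $\tau$. For large $\tau$ it follows that $\|h\|_{L^2}\le e^{\tau L}N\le2C'\tau^{-1/2}$. Let $\tau\to\infty$. ∎

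**Proof of (a).** Let $f$ and $g$ be the solutions of Lemma 3 for $\psi$ and $\psi+u$. Each belongs to the unique point above $\lambda$ whose multiplier has modulus less than $1$. So if the two potentials have the same spectral data, then $f_2(0)=g_2(0)$ for all large $\tau$.

This equality alone makes the left side of (6) vanish. By (8),
$$
f_1g_1=e^{-i\lambda z}\big(1+O(|\lambda|^{-1})\big),\qquad f_2g_2=e^{-i\lambda z}\,O(|\lambda|^{-2}).
$$
Substituting into (6) gives (9) with $h=u$. Hence $u=0$. ∎

**Proof of (b).** By Theorem 1, a bracket satisfying (3) agrees with (1) on all pairs of gradients $\nabla\mathcal X(Q)$, $\nabla\mathcal X(P)$. By separate continuity, it suffices to show that these gradients span a dense subspace of $E$. By the Hahn–Banach theorem, we must show that a continuous linear functional $\ell$ vanishing on all of them is zero.

Let $f$ be as in Lemma 3. Conjugating (2) shows that $(\bar f_2,\bar f_1)$ is a Floquet solution at $(\bar\lambda,\bar w)$. This point is admissible unless $f_2(0)=0$.

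The holomorphic function $\lambda\mapsto f_2(0)$ is not identically zero. Otherwise the proof of (a), applied to $\psi$ and the zero potential, would give $\psi\equiv0$. Its zeros are therefore isolated. By (7) and continuity in $\lambda$,
$$
\ell(f_1^2,-f_2^2)=0,\qquad \overline{\ell(\bar f_2^{\,2},-\bar f_1^{\,2})}=0\qquad\text{whenever }\tau>4K. \tag{10}
$$

Being continuous on $E$, the functional $\ell$ is bounded in some Sobolev norm $H^k$. An equivalent squared norm on $H^k[0,L]$ is $\|a^{(k)}\|_{L^2}^2+\sum_{j<k}|a^{(j)}(L)|^2$. The Riesz representation theorem therefore gives $h_1,h_2\in L^2$ and constants $c_j,d_j$ with
$$
\ell(a,b)=\int_0^L\big(h_1a^{(k)}+h_2b^{(k)}\big)\,dz+\sum_{j<k}\big(c_ja^{(j)}(L)+d_jb^{(j)}(L)\big).
$$
By (8) and the Leibniz rule,
$$
\partial_z^j(f_1^2,f_2^2)=(-i\lambda)^j\,e^{-i\lambda z}\,\big[(1,0)+O(|\lambda|^{-1})\big].
$$
Dividing the two equations (10) by $(-i\lambda)^k$ now gives (9) for $h=(h_1,\bar h_2)$. Thus $h_1=h_2=0$.

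Finally, suppose some pair $(c_j,d_j)$ is nonzero, and take the largest such $j$. Divide the equations (10) by $(-i\lambda)^je^{-i\lambda L}$ and let $\tau\to\infty$. This gives $c_j=d_j=0$, a contradiction. Hence $\ell=0$, and the bracket is (1).

The stated relations for $\psi$ and $\bar\psi$ are (1) evaluated on the smeared fields. ∎
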